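\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dimM}{\dim_{\mathcal M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\title[The exact range of fractional Poincar\'e inequalities]{On the exact range of fractional Poincar\'e inequalities in $s$-John domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fractional Poincar\'e inequality, $s$-John domain, critical exponent, Minkowski dimension}
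\subjclass[2020]{46E35 (26D10)}

\begin{document}

\begin{abstract}
We find all exponents for which the fractional $(q,p)$-Poincar\'e inequality holds in every $s$-John domain with a given bound on the Minkowski dimension of the boundary. The critical case conjectured by Guo is true when $q>p$ and false when $q=p>1$. We also determine how the best constant depends on the order of smoothness, in an arbitrary bounded domain.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a bounded domain in $\R^n$, $n\ge2$, and write $d(x)=\dist(x,\partial G)$. This paper is about the fractional $(q,p)$-Poincar\'e inequality
\begin{equation}\label{P}
\|u-u_G\|_{L^q(G)}\le c\,[u]_{\delta,\tau},\qquad
[u]_{\delta,\tau}^p=\int_G\int_{B^n(x,\tau d(x))}\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\,dy\,dx .
\end{equation}
Here $1\le p,q<\infty$ and $\delta,\tau\in(0,1)$, the number $u_G$ is the mean value of $u$, and $c$ is independent of $u\in L^1(G)$. We include the classical inequality as the case $\delta=1$ by setting $[u]_{1,\tau}=\|\nabla u\|_{L^p(G)}$.

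Ritva Hurri-Syrj\"anen and Antti V.\ V\"ah\"akangas proved \eqref{P} in John domains for $1<p\le q\le np/(n-\delta p)$, \cite[Theorem 4.10]{HV}; the case $p=1$ was added in \cite{DIV}. For $q=1$ they found the sharp range of $p$ in $s$-John domains whose boundary has Minkowski dimension at most $\lambda<n$, \cite[Theorems 5.1 and 6.9]{HV}. Chang-Yu Guo \cite{G1} considered $s$-John domains with $p<n/\delta$ and $s<n/(n-\delta p)$. He proved \eqref{P} for
\[
p\le q<q_*=\frac{np}{s(n-\delta p)+(s-1)(p-1)}
\]
and showed that it can fail for $q>q_*$. He obtained $q=q_*$ when $p=1$ or $s=1$, and conjectured that $q=q_*$ is always allowed. The weighted versions by Irene Drelichman and Ricardo G.\ Dur\'an \cite{DD} and by Yi Xuan \cite{X} leave the same endpoint open. The factor $1-\delta$ of Jean Bourgain, Ha\"im Brezis, and Petru Mironescu \cite{BBM} was recently obtained in $s$-John domains for $p=1$ by Manzi Huang, Panu Lahti, Jiang Li, and Zhuang Wang \cite{HLLW}; for John domains and weights see \cite{C,LW}. The case $\delta=1$ is studied in \cite{SS,HK,HHV}, and Tero Kilpel\"ainen and Jan Mal\'y \cite{KM} reached its critical exponent for $p<q$. Abstract self-improving results in $s$-John domains are given in \cite{CW,C}.

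We settle the problem for all values of the parameters. For $s\ge1$, $\lambda\in[n-1,n]$, and $\delta\in(0,1]$ let
\begin{equation}\label{alpha}
\alpha=\frac{(s-1)(n-1)}p+s(1-\delta)-1,\qquad
\alpha_*=\begin{cases} n\big(\frac1q-\frac1p\big), & q\ge p,\\[3pt] (n-\lambda)\big(\frac1q-\frac1p\big), & q<p.\end{cases}
\end{equation}
Our main result is that \emph{every $s$-John domain with $\dimM(\partial G)\le\lambda$ supports \eqref{P} if and only if}
\begin{equation}\label{range}
\alpha<\alpha_*,\qquad\text{or}\qquad \alpha=\alpha_*\ \text{ and either }\ q>p\ \text{ or }\ q=p=1,
\end{equation}
Theorems \ref{main} and \ref{sharp}. For $q=1<p$ and $\lambda<n$ this is the range found in \cite{HV}. For $q\ge p$ the equation $\alpha=\alpha_*$ means $q=q_*$. Thus Guo's conjecture is true for $q_*>p$, and it is false for $q_*=p>1$, for example when $n=p=2$, $\delta=1/2$, and $s=3/2$. We have not found this failure in the literature even for $\delta=1$, where it says that an $s$-John domain with $s=(n+p-1)/(n-1)$ and $p>1$ need not support the classical $(p,p)$-Poincar\'e inequality.

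The main novelty in \eqref{range} is the borderline $\alpha=\alpha_*$. The positive assertions with $\alpha<\alpha_*$ can also be extracted from \cite{DD} by H\"older's inequality, and counterexamples for $q<p$, $\lambda<n$ are in \cite[Proposition 6.7]{HV}. We prove all cases by one method. It also gives the weighted endpoint left open in \cite{DD}, apart from a case in which it is false, Proposition \ref{weighted}. For $q<p$ it replaces the Minkowski dimension by a sharp integral condition, Propositions \ref{subcritical} and \ref{integral}. Finally, in every bounded domain we identify the best constant in \eqref{P}, up to a bounded factor, with $(1-\delta)^{1/p}\tau^{\delta-1}$ times that of a weighted first order inequality, Theorem \ref{transfer}. Hence the Bourgain--Brezis--Mironescu factor is present whenever \eqref{P} holds, Corollary \ref{bbm}.

\section{Notation and auxiliary results}

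Let $W$ be a Whitney decomposition of $G$ into closed dyadic cubes, \cite[Chapter VI]{S}. A cube $Q$ has center $x_Q$ and side length $\ell(Q)$, and $Q^*=\frac98Q$. For $Q\in W$,
\begin{equation}\label{whitney}
\tfrac34\diam(Q)\le d(x)\le 6\diam(Q),\qquad x\in Q^*.
\end{equation}
We write $A\sim Q$ if $A,Q\in W$ intersect. Then $\ell(A)\approx\ell(Q)$ and $|A^*\cap Q^*|\approx|Q|$. Each $Q$ has boundedly many such neighbours, and $A^*$ meets $Q$ only if $A\sim Q$. In particular, the cubes $Q^*$ have bounded overlap.

The upper Minkowski dimension $\dimM(F)$ of a bounded set $F$ is the infimum of those $\lambda$ for which $r^{\lambda-n}|F+B^n(0,r)|$ stays bounded as $r\to0$. We write $p'=p/(p-1)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(G)}$. Constants hidden in $\lesssim$ and $\approx$ depend only on $n$, $p$, and $q$ in Sections 2 and 3. Later they may depend on $G$ and on all the fixed parameters.

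By truncation and Fatou's lemma it is enough to verify \eqref{P} for bounded functions. We normalize the seminorm by
\[
E(u)=(1-\delta)^{1/p}\tau^{\delta-1}[u]_{\delta,\tau}\quad\text{if }\delta<1,\qquad E(u)=\|\nabla u\|_p\quad\text{if }\delta=1 .
\]
For $Q\in W$, let $g_Q=g_Q(u)$ be defined as $E(u)$, but with the integration in $x$ restricted to $Q^*$. Then $\|g\|_{\ell^p}\lesssim E(u)$.

The first lemma is a truncated form of the inequality in \cite{BBM}. We prove it by a well-known subadditivity argument.

\begin{lemma}\label{cube}
Let $\delta,\rho\in(0,1)$ and $\delta\ge n/p-n/q$. If $Q$ is a cube of side length $\ell$ and $u\in L^1(Q)$, then $\|u-u_Q\|_{L^q(Q)}$ is at most a constant $c(n,p,q)$ times
\[
(1-\delta)^{1/p}\rho^{\delta-1}\ell^{\,\delta-n/p+n/q}\bigg(\int_Q\int_{Q\cap B^n(x,\rho\ell)}\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\,dy\,dx\bigg)^{1/p}.
\]
\end{lemma}

\begin{proof}
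By scaling, let $\ell=1$. Put $D=\sqrt n$, $\sigma=\max\{0,n/p-n/q\}\le\delta$, and $\Delta(h)=\int_{Q\cap(Q-h)}|u(x+h)-u(x)|^p\,dx$. Write
\[
I=\int_{|h|<D}\frac{\Delta(h)}{|h|^{n+\sigma p}}\,dh,\qquad J=\int_{|h|<\rho}\frac{\Delta(h)}{|h|^{n+\delta p}}\,dh .
\]
We have $\|u-u_Q\|_{L^q(Q)}^p\lesssim I$. For $q\le p$ this is Jensen's inequality. For $q>p$ we also use the embedding of $W^{\sigma,p}(Q)$ into $L^q(Q)$, \cite[Theorem 6.7]{DPV}; note that $\sigma$ depends only on $n,p,q$. With $k_0=\lceil D/\rho\rceil\le 2D/\rho$, it remains to prove
\begin{equation}\label{IJ}
I\lesssim(1-\delta)k_0^{(1-\delta)p}J .
\end{equation}
Since $Q$ is convex, $\Delta(h)\le k^p\Delta(h/k)$ for each integer $k\ge1$. Therefore
\begin{equation}\label{subadd}
I\le k^{(1-\sigma)p}\int_{|h|<D/k}\frac{\Delta(h)}{|h|^{n+\sigma p}}\,dh .
\end{equation}
Taking $k=k_0$ gives $I\le D^pk_0^{(1-\delta)p}J$, which proves \eqref{IJ} if $\delta\le(1+\sigma)/2$. Otherwise $\delta-\sigma\ge(1-\sigma)/2$. Multiply \eqref{subadd} by $k^{-1-(1-\delta)p}$ and sum over $k\ge k_0$ to get
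\[
\frac{k_0^{-(1-\delta)p}}{(1-\delta)p}\,I\le\int_{|h|<\rho}\frac{\Delta(h)}{|h|^{n+\sigma p}}\sum_{1\le k\le D/|h|}k^{(\delta-\sigma)p-1}\,dh\lesssim J. \qedhere
\]
\end{proof}

\begin{lemma}\label{local}
Let $\delta\in(0,1]$ and $\delta\ge n/p-n/q$. For $Q\in W$ and $A\sim Q$,
\begin{align}
\|u-u_{Q^*}\|_{L^q(Q^*)}&\lesssim\ell(Q)^{\delta-n/p+n/q}g_Q,\label{loc1}\\
|u_{A^*}-u_{Q^*}|&\lesssim\ell(Q)^{\delta-n/p}(g_A+g_Q).\label{loc2}
\end{align}
\end{lemma}

\begin{proof}
If $\delta=1$, then \eqref{loc1} is the Sobolev--Poincar\'e inequality in a cube. If $\delta<1$, apply Lemma \ref{cube} to $Q^*$ with $\rho=2\tau/3$, and note that $\rho\ell(Q^*)\le\tau d(x)$ on $Q^*$ by \eqref{whitney}. For \eqref{loc2}, compare both averages with the average over $A^*\cap Q^*$ and use \eqref{loc1} with $q=1$.
\end{proof}

The next estimate goes in the opposite direction.

\begin{lemma}\label{gradient}
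If $v$ is locally Lipschitz in $G$, then $E(v)\lesssim(1-\tau)^{-1}\|d^{1-\delta}\nabla v\|_p$.
\end{lemma}

\begin{proof}
We may assume $\delta<1$. We have $|v(x+h)-v(x)|^p\le|h|^p\int_0^1|\nabla v(x+th)|^p\,dt$ for almost all $(x,h)$ with $|h|<\tau d(x)$. The point $z=x+th$ satisfies $d(z)\ge(1-\tau)d(x)$. Changing variables from $x$ to $z$, we obtain
\[
[v]_{\delta,\tau}^p\le\int_G|\nabla v(z)|^p\int_{|h|<\tau d(z)/(1-\tau)}|h|^{(1-\delta)p-n}\,dh\,dz .
\]
The inner integral equals $c(n,p)(1-\delta)^{-1}\big(\tau d(z)/(1-\tau)\big)^{(1-\delta)p}$.
\end{proof}

\section{An equivalent condition for the fractional Poincar\'e inequality}

In this section $G$ is an arbitrary bounded domain. Let $C_{\delta,\tau}\in(0,\infty]$ be the best constant in \eqref{P}. Let $K_\delta\in(0,\infty]$ be the best constant in
\begin{equation}\label{WP}
\|v-v_G\|_q\le K_\delta\|d^{1-\delta}\nabla v\|_p
\end{equation}
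over bounded, locally Lipschitz functions $v$. The following theorem is in the spirit of the interpolation results of \cite{ADD}, which also relate the seminorm in \eqref{P} to weighted gradients.

\begin{theorem}\label{transfer}
Let $1\le p,q<\infty$ and $\delta,\tau\in(0,1)$.

(1) If $\delta<n/p-n/q$, then $C_{\delta,\tau}=\infty$. This also holds for $\delta=1$.

(2) If $\delta\ge n/p-n/q$, then
\[
(1-\tau)K_\delta\lesssim(1-\delta)^{-1/p}\tau^{1-\delta}C_{\delta,\tau}\lesssim K_\delta .
\]
In particular, the validity of \eqref{P} does not depend on $\tau$.
\end{theorem}

\begin{proof}
Fix a smooth function $\zeta\not\equiv0$ with zero integral and compact support in $(-\frac12,\frac12)^n$. For $x_0\in G$ and small $r$, the function $\zeta((\cdot-x_0)/r)$ has $L^q$ norm $cr^{n/q}$ and seminorm at most $c_\delta r^{n/p-\delta}$. This proves (1).

The middle quantity in (2) is the best constant in $\|u-u_G\|_q\le cE(u)$. So the first inequality follows from Lemma \ref{gradient}. For the second, assume $K_\delta<\infty$. Testing \eqref{WP} with finite sums $\sum_Qf_Q\,\ell(Q)^{\delta-n/p}\zeta((\cdot-x_Q)/\ell(Q))$ shows that, for every nonnegative sequence $f$,
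\begin{equation}\label{diagonal}
\Big(\sum_{Q\in W}\big(\ell(Q)^{\delta-n/p+n/q}f_Q\big)^q\Big)^{1/q}\lesssim K_\delta\|f\|_{\ell^p}.
\end{equation}
Let $u$ be bounded and put $f_Q=\sum_{A\sim Q}g_A$, so that $\|f\|_{\ell^p}\lesssim E(u)$. Take a smooth nonnegative partition of unity $\{\psi_A\}$ with $\psi_A$ supported in $A^*$ and $|\nabla\psi_A|\lesssim1/\ell(A)$, and set $v=\sum_Au_{A^*}\psi_A$. On $Q\in W$ we have $v-u_{Q^*}=\sum_{A\sim Q}(u_{A^*}-u_{Q^*})\psi_A$. Hence Lemma \ref{local} gives
\[
\|d^{1-\delta}\nabla v\|_{L^p(Q)}\lesssim f_Q,\qquad \|u-v\|_{L^q(Q)}\lesssim\ell(Q)^{\delta-n/p+n/q}f_Q .
\]
By \eqref{diagonal} and \eqref{WP},
\[
\|u-u_G\|_q\le2\|u-v\|_q+2\|v-v_G\|_q\lesssim K_\delta E(u).\qedhere
\]
\end{proof}

\begin{corollary}\label{bbm}
Suppose that $G$ supports \eqref{P} with $\delta=\delta_0\in(0,1)$. Then there is $c\ge1$ such that, for all $\delta\in[\delta_0,1)$ and $\tau\in(0,1/2]$,
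\[
c^{-1}(1-\delta)^{1/p}\tau^{\delta-1}\le C_{\delta,\tau}\le c\,(1-\delta)^{1/p}\tau^{\delta-1}.
\]
\end{corollary}

\begin{proof}
By Theorem \ref{transfer}, $\delta_0\ge n/p-n/q$ and $K_{\delta_0}<\infty$. With $D=\max\{1,\diam(G)\}$ we have $d^{1-\delta_0}\le Dd^{1-\delta}$ and $d^{1-\delta}\le D$. Thus $0<K_1/D\le K_\delta\le DK_{\delta_0}$, and Theorem \ref{transfer} applies again.
\end{proof}

\section{Positive results for $s$-John domains}

We now prove that condition \eqref{range} is sufficient.

\begin{definition}
Let $s\ge1$. We call $G$ an \emph{$s$-John domain} if there are $x_0\in G$ and $c>0$ with the following property. Each $x\in G$ is the initial point of an arc length parametrized curve $\gamma\colon[0,l]\to G$ such that $\gamma(l)=x_0$, $l\le c$, and $d(\gamma(t))\ge t^s/c$ for all $t$.
\end{definition}

\begin{theorem}\label{main}
Let $s\ge1$, $\lambda\in[n-1,n]$, $1\le p,q<\infty$, $\delta\in(0,1]$, and $\tau\in(0,1)$. If \eqref{range} holds, then every $s$-John domain $G$ in $\R^n$ with $\dimM(\partial G)\le\lambda$ supports the $(q,p)$-Poincar\'e inequality \eqref{P}.
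\end{theorem}

The proof rests on a pointwise estimate for sums along chains. In the rest of this section $G$ is an $s$-John domain, scaled so that $\diam(G)\le1$.

Fix $Q_0\in W$ containing $x_0$. For $Q\in W$ choose a curve $\gamma_Q$ from $x_Q$ to $x_0$ as in the definition, and let $\cC(Q)$ be the finite family of Whitney cubes that meet it. This family contains a chain of distinct, consecutively intersecting cubes from $Q$ to $Q_0$. By \eqref{loc2},
\begin{equation}\label{telescope}
|u(x)-u_{Q_0^*}|\lesssim|u(x)-u_{Q^*}|+\sum_{A\in\cC(Q)}\ell(A)^{\delta-n/p}g_A,\qquad x\in Q .
\end{equation}
Chains of this kind are used in \cite{HK,HV,G1}. To reach the endpoint we group their cubes according to the length already travelled, and we record how much larger each cube is than the $s$-John condition requires.

\begin{lemma}\label{chain}
Let $\nu>0$ and $\beta=s\nu-1-(n-1)/p$. There is $M\ge1$ with the following property. For each nonnegative $f\in\ell^p(W)$ there are functions $H_r\ge0$, indexed by $r\in\{2^k:k\in\Z\}$, such that for $x\in Q\in W$
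\begin{equation}\label{pointwise}
\sum_{A\in\cC(Q)}\ell(A)^{1/p'-\nu}f_A\lesssim\sum_{r\in\cR(x)}r^{-\beta}H_r(x),
\end{equation}
where $\cR(x)=\{r=2^k:d(x)/M\le r\le M\}$. Moreover, with $H=(\sum_rH_r^p)^{1/p}$,
\begin{equation}\label{Hbounds}
H_r\lesssim r^{-n/p}\|f\|_{\ell^p},\qquad\|H\|_p\lesssim\|f\|_{\ell^p}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in Q$ and write $\gamma=\gamma_Q$. For $A\in\cC(Q)$ let $t_A$ be the first time at which $\gamma$ lies in $A$, and put $\rho_A=\ell(Q)+t_A$. Then $d(x)\lesssim\rho_A\lesssim1$. We claim that
\begin{equation}\label{sizes}
\rho_A^s\lesssim\ell(A)\lesssim\rho_A,\qquad|x-x_A|\lesssim\rho_A,\qquad\sum_{A\in\cC(Q),\ \rho_A\le r}\ell(A)\lesssim r .
\end{equation}
Indeed, $\ell(A)\approx d(\gamma(t_A))\le d(x_Q)+t_A\lesssim\rho_A$, and the bound for $|x-x_A|$ follows. If $t_A\le\ell(Q)/2$, then $A\sim Q$, so $\ell(A)\approx\rho_A\gtrsim\rho_A^s$. Otherwise $\ell(A)\gtrsim t_A^s\gtrsim\rho_A^s$.

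In the last sum of \eqref{sizes}, boundedly many cubes satisfy $x_Q\in A^*$, and each of them has $\ell(A)\lesssim r$. For any other cube $A$, the curve stays in $A^*$ during the time interval $[t_A-\ell(A)/16,t_A]\subset[0,r]$. Since the cubes $A^*$ have bounded overlap, the claim follows.

For a sufficiently large $M$ define
\[
H_r(y)^p=r^{-n}\sum_{A\in W,\ r^s\le M\ell(A)}\Big(\frac{r^s}{\ell(A)}\Big)^{\nu p}f_A^p\,\chi_{B^n(x_A,Mr)}(y).
\]
Let $\cC_r$ consist of the cubes $A\in\cC(Q)$ with $r/2<\rho_A\le r$. It is empty unless $r\in\cR(x)$. H\"older's inequality and \eqref{sizes} give
\begin{align*}
\sum_{A\in\cC_r}\ell(A)^{1/p'-\nu}f_A
&\le\Big(\sum_{A\in\cC_r}\ell(A)\Big)^{1/p'}\Big(\sum_{A\in\cC_r}\ell(A)^{-\nu p}f_A^p\Big)^{1/p}\\
&\lesssim r^{1/p'-s\nu+n/p}H_r(x)=r^{-\beta}H_r(x).
\end{align*}
This proves \eqref{pointwise}. The first bound in \eqref{Hbounds} is immediate. The second follows by summing a geometric series:
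\[
\int_GH^p\lesssim\sum_{A\in W}f_A^p\sum_{r:\ r^s\le M\ell(A)}\Big(\frac{r^s}{\ell(A)}\Big)^{\nu p}\lesssim\|f\|_{\ell^p}^p.\qedhere
\]
\end{proof}

We first treat $q\ge p$, with weights. The right hand side of \eqref{weightedineq} is at most a constant times the seminorm $E(u)$ with the weight $d(x)^b$ inserted in the integral. The value of $b$ is the one which is excluded for $p>1$ in \cite[Section 4]{DD}.

\begin{prop}\label{weighted}
Let $1\le p\le q<\infty$, $\delta\ge n/p-n/q$, and $a\ge0$. If $q=p>1$, assume that $a>0$. Define $b$ by
\[
s(n-\delta p+b)+(s-1)(p-1)=(n+a)p/q .
\]
Then
\begin{equation}\label{weightedineq}
\bigg(\int_G|u-u_{Q_0^*}|^q\,d^{\,a}\,dx\bigg)^{1/q}\lesssim\Big(\sum_{Q\in W}\ell(Q)^bg_Q^p\Big)^{1/p}.
\end{equation}
\end{prop}

\begin{proof}
Put $f_A=\ell(A)^{b/p}g_A$ and $F=\|f\|_{\ell^p}$, and assume $0<F<\infty$. Let $\nu=(n-1+b)/p+1-\delta$. Then $s\nu=(n+a)/q+1/p'>0$, so Lemma \ref{chain} applies with $\beta=(n+a)/q-n/p$. Also $\ell(A)^{\delta-n/p}g_A=\ell(A)^{1/p'-\nu}f_A$.

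By \eqref{loc1}, the first term on the right of \eqref{telescope} satisfies
\[
\|d^{a/q}(u-u_{Q^*})\|_{L^q(Q)}\lesssim\ell(Q)^{(s-1)\nu}f_Q\le f_Q ,
\]
and $\|f\|_{\ell^q}\le F$. The second term, multiplied by $d(x)^{a/q}$, is at most a constant times
\[
S(x)=\sum_{r\in\cR(x)}\big(d(x)/r\big)^{a/q}r^{n/p-n/q}H_r(x).
\]
It remains to show $\|S\|_q\lesssim F$. If $q=p$, then H\"older's inequality gives $S\lesssim H$, because $a>0$ or $p=1$. If $q>p$, we use Hedberg's device \cite{He} and split the sum at $r^{n/p}=F/H(x)$. By \eqref{Hbounds},
\[
S(x)\lesssim\sum_r\min\big\{r^{n/p-n/q}H(x),\,r^{-n/q}F\big\}\lesssim H(x)^{p/q}F^{1-p/q}.
\]
In both cases $\|H\|_p\lesssim F$ completes the proof.
\end{proof}

For $q\le p$ we need the following function of $t\in(0,1]$:
\begin{equation}\label{Phi}
\Phi(t)=\begin{cases}1,&\alpha<0,\\ \big(1+\log(1/t)\big)^{1/p'},&\alpha=0,\\ t^{-\alpha},&\alpha>0.\end{cases}
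\end{equation}

\begin{prop}\label{subcritical}
Let $1\le p<\infty$. Then
\begin{equation}\label{Phiineq}
\big\|(u-u_{Q_0^*})/\Phi(d)\big\|_p\lesssim E(u).
\end{equation}
Consequently, $G$ supports \eqref{P} with $1\le q<p$ provided that
\begin{equation}\label{dini}
\int_G\Phi(d(x))^{\kappa}\,dx<\infty,\qquad\kappa=\frac{pq}{p-q}.
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{chain} with $f=g$ and $\nu=(n-1)/p+1-\delta>0$. Then $1/p'-\nu=\delta-n/p$ and $\beta=\alpha$. By H\"older's inequality the sum in \eqref{telescope} is at most a constant times
\[
\big\|(r^{-\alpha})_{r\in\cR(x)}\big\|_{\ell^{p'}}H(x)\lesssim\Phi(d(x))H(x).
\]
The other term satisfies $\|u-u_{Q^*}\|_{L^p(Q)}\lesssim g_Q$ by \eqref{loc1}, and $\Phi\ge1$. This proves \eqref{Phiineq}. The last assertion follows by H\"older's inequality, since $1/q=1/p+1/\kappa$ and $\|u-u_G\|_q\le2\|u-u_{Q_0^*}\|_q$.
\end{proof}

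\begin{proof}[Proof of Theorem \ref{main}]
Let $q>p$, so that $\alpha\le\alpha_*=n/q-n/p$. Since
\[
\alpha+\delta=(s-1)\big((n-1)/p+1-\delta\big)\ge0,
\]
we have $\delta\ge n/p-n/q$. Apply Proposition \ref{weighted} with $a=0$. Then $sb=p(\alpha_*-\alpha)\ge0$, so the right hand side of \eqref{weightedineq} is at most a constant times $E(u)$.

If $q=p$, then \eqref{range} implies $\Phi\equiv1$, and \eqref{Phiineq} gives the claim.

Let $q<p$, so that $\alpha\kappa<n-\lambda$. If $\alpha<0$, then \eqref{dini} is trivial. Otherwise choose $\varepsilon$ and $\eta$ with $\alpha\kappa<\varepsilon<\eta<n-\lambda$. Then $|\{x\in G:d(x)<t\}|\lesssim t^{\eta}$, so $d^{-\varepsilon}$ is integrable over $G$. As $\Phi(d)^\kappa\lesssim d^{-\varepsilon}$, condition \eqref{dini} holds.
\end{proof}

\section{Sharpness of Theorem \ref{main}}

All our examples with $s>1$ come from one family of domains, made of rooms at the ends of a binary tree of passages. Branching domains of a similar kind appear in \cite{GK,G2}, in connection with capacity estimates. Here the rooms fill a fixed portion of the volume of a branch, however deep the branch is. At the critical exponent every generation of passages then has the same effect, and these effects add up.

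Fix $s>1$. Put $r_j=R2^{-j/n}$ and $w_j=r_j^s$ for $j\ge0$, where $R>0$ is so small that $2\sqrt nR\le1$ and $\sum_jr_j^{s-1}\le1/100$. Define $h_j=r_j$ for $0\le j<n$, and $h_{j+n}=(h_j-w_j)/2$. Since $h_{j+n}/r_{j+n}=h_j/r_j-r_j^{s-1}$, we have
\begin{equation}\label{hj}
0.49\,r_j\le h_i\le r_j\quad\text{for }j\le i<j+n,\qquad w_j\le r_j/100 .
\end{equation}

Coordinates in $\R^n$ are indexed modulo $n$. A \emph{box of generation $j$} with center $z=z_B$ is the set
\[
B=\{x:|x_i-z_i|<h_i\text{ for }j\le i<j+n\}.
\]
Its two \emph{children} are the components of $\{x\in B:|x_j-z_j|>w_j\}$. They are boxes of generation $j+1$. We start from the box of generation $0$ centered at the origin and consider only its descendants. Any two of them are nested or disjoint.

Let $B$ be a box of generation $j\ge1$ with parent $B'$. Its \emph{room} is the concentric box $\frac14B$. Its \emph{passage} $P(B)$ is the open $w_j$-neighbourhood, in the maximum norm, of the segment $[z_{B'},z_B]$. This segment is parallel to the coordinate axis with index $j-1$. By \eqref{hj}, $P(B)\subset B'$. Moreover,
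\begin{equation}\label{avoid}
P(B)\text{ meets neither the sibling of }B\text{ nor the children of }B .
\end{equation}
Indeed, $P(B)$ extends only $w_j<w_{j-1}$ beyond $z_{B'}$ towards the sibling, and $|x_j-(z_B)_j|<w_j$ on $P(B)$.

\begin{definition}\label{tree}
A sequence of integers $(N_j)_{j\ge0}$ is \emph{admissible} if $N_0=1$, each $N_{j+1}$ is even, $2\le N_{j+1}\le2N_j$, and
\[
V_j:=2^{-j}N_j\to0 .
\]
Let $\cB_0$ consist of the box of generation $0$. Given a family $\cB_j$ of $N_j$ boxes, select $N_{j+1}/2$ of them and let $\cB_{j+1}$ be the family of their children. The boxes of $\cB_j$ which are not selected are called \emph{terminal}. The \emph{tree domain} $G$ is the union of the passages of all boxes in $\bigcup_{j\ge1}\cB_j$ and of the rooms of the terminal boxes. These open convex sets are the \emph{pieces} of $G$.
\end{definition}

Write $m_i=V_i-V_{i+1}\ge0$, so that $V_j=\sum_{i\ge j}m_i$. There are $2^im_i$ terminal boxes in $\cB_i$. Hence the rooms of generation $i$ have total measure comparable to $m_i$.

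\begin{lemma}\label{geometry}
A tree domain $G$ is an $s$-John domain, and for $j\ge1$
\begin{equation}\label{minkowski}
|\partial G+B^n(0,r_j)|\lesssim r_j\sum_{i\le j}N_ir_i^{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ lie in a piece belonging to $B\in\cB_j$. This piece is convex, has diameter at most a constant times $r_j$, and contains $B^n(z_B,w_j)$. So the point of $[x,z_B]$ at distance $t$ from $x$ satisfies $d\gtrsim tw_j/r_j\gtrsim t^s$. From $z_B$ we continue to the origin along the segments joining the centers of the ancestors of $B$. On the segment of generation $i$ we have $d\ge w_i=r_i^s$, and the length travelled is at most a constant times $\sum_{k\ge i}r_k\approx r_i$. Thus $G$ is an $s$-John domain.

Every piece of generation greater than $j$ lies in a box of $\cB_j$. Hence $\partial G$ is covered by the closures of these $N_j$ boxes and the boundaries of the pieces of generations $i\le j$. The $r_j$-neighbourhood of such a boundary has measure at most a constant times $r_jr_i^{n-1}$. This gives \eqref{minkowski}.
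\end{proof}

Next we build the test functions. Let $B\in\cB_j$, $j\ge1$. Let $t_B(x)$ be the signed distance from $x$ to the hyperplane containing the face of $B$ nearest to its sibling, taken positive on $B$. Then $P(B)\cap B=P(B)\cap\{t_B>0\}$ and $t_B(z_B)=h_{j+n-1}\ge0.49\,r_j$. Put
\[
Z(B)=\{x\in P(B):0<t_B(x)<r_j/4\}.
\]
We claim that every piece $U\ne P(B)$ satisfies
\begin{equation}\label{dichotomy}
U\cap B=\emptyset,\qquad\text{or}\qquad U\subset B\ \text{ and }\ t_B>r_j/4\text{ on }U\cap P(B).
\end{equation}
On the room of $B$ and on the passages of its children, $t_B>r_j/4$ by \eqref{hj}. All other pieces belonging to descendants of $B$ lie in the children of $B$, so they miss $P(B)$ by \eqref{avoid}. The remaining rooms lie in boxes disjoint from $B$, because no ancestor of $B$ is terminal. Finally, consider a remaining passage $P(A)$, $A\neq B$. If the parent of $A$ is disjoint from $B$, then so is $P(A)$. Otherwise $B$ lies in the sibling of $A$ or in a child of $A$, and \eqref{avoid} applies. This proves \eqref{dichotomy}.

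By \eqref{dichotomy}, the formulas
\[
\varphi_B=\min\{1,\max\{0,4t_B/r_j\}\}\ \text{ on }P(B),\qquad\varphi_B=\chi_B\ \text{ on all other pieces}
\]
agree on overlaps. They define a locally Lipschitz function on $G$ which vanishes outside $B$, and $|\nabla\varphi_B|=4r_j^{-1}\chi_{Z(B)}$ almost everywhere. Also by \eqref{dichotomy}, no piece other than $P(B)$ meets $Z(B)$. Hence the sets $Z(B)$ are pairwise disjoint, and their lateral sides lie in $\partial G$, so that $d\le w_j$ on $Z(B)$. Therefore
\begin{equation}\label{energy}
\|d^{1-\delta}\nabla\varphi_B\|_p^p\lesssim w_j^{(1-\delta)p}\,r_j^{-p}\,r_jw_j^{n-1}=r_j^{n+\alpha p}.
\end{equation}

These functions turn \eqref{P} into a discrete Hardy inequality.

\begin{prop}\label{hardy}
Suppose that a tree domain $G$ supports \eqref{P}. Then, for all finitely supported sequences $c_j\ge0$,
\begin{equation}\label{hardyineq}
\bigg(\sum_{i\ge1}m_i\Big(\sum_{j=1}^ic_j\Big)^q\bigg)^{1/q}\lesssim\Big(\sum_{j\ge1}V_j\,r_j^{\alpha p}c_j^p\Big)^{1/p}.
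\end{equation}
In particular, for $1\le I\le J$,
\begin{equation}\label{block}
(J-I+1)V_J^{1/q}\lesssim\Big(\sum_{j=I}^JV_j\,r_j^{\alpha p}\Big)^{1/p}.
\end{equation}
\end{prop}

\begin{proof}
Let $u=\sum_jc_j\sum_{B\in\cB_j}\varphi_B$. This bounded function vanishes on the fixed ball $B^n(0,w_1)\subset G$, so $\|u\|_q\lesssim\|u-u_G\|_q$. On each room of generation $i$ it equals $\sum_{j\le i}c_j$. Thus the left hand side of \eqref{hardyineq} is at most a constant times $\|u-u_G\|_q$. By Lemma \ref{gradient} and \eqref{energy}, $E(u)^p\lesssim\sum_jN_jr_j^{n+\alpha p}c_j^p$, and $N_jr_j^n=R^nV_j$. This proves \eqref{hardyineq}. For \eqref{block}, take $c_j=1$ when $I\le j\le J$ and $c_j=0$ otherwise.
\end{proof}

We can now show that condition \eqref{range} is necessary.

\begin{theorem}\label{sharp}
Let $s\ge1$, $\lambda\in[n-1,n]$, $1\le p,q<\infty$, and $\delta\in(0,1]$. If \eqref{range} fails, then there is an $s$-John domain $G$ in $\R^n$ with $\dimM(\partial G)\le\lambda$ which does not support \eqref{P} for any $\tau\in(0,1)$.
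\end{theorem}

\begin{proof}
If $s=1$, then $\alpha=-\delta$, and \eqref{range} fails only when $\delta<n/p-n/q$. By Theorem \ref{transfer}(1), any ball is a counterexample.

Let $s>1$. There are four cases. In each we give an admissible sequence $N_j$, $j\ge1$, for which \eqref{block} fails. Note that \eqref{block} with $I=J$ reads
\begin{equation}\label{single}
V_J^{1/q-1/p}\lesssim r_J^{\alpha}.
\end{equation}

\emph{Case 1: $q\ge p$ and $\alpha>\alpha_*$.} Take $N_j=2$. Then $\dimM(\partial G)\le n-1$ by \eqref{minkowski}. As $V_J\approx r_J^n$, inequality \eqref{single} becomes $r_J^{\alpha_*}\lesssim r_J^\alpha$, which is false for large $J$.

\emph{Case 2: $q=p>1$ and $\alpha=0$.} Take
\[
N_j=2^{1+j-k^2}\qquad\text{for }k^2\le j\le k^2+2k,\quad k\ge1 .
\]
Since $N_j\le2^{1+2\sqrt j}$, the series $\sum_iN_ir_i^{n-1}$ converges, and $\dimM(\partial G)\le n-1$. On the $k$th block, $V_j=2^{1-k^2}$ is constant. Hence \eqref{block} with $I=k^2$ and $J=k^2+2k$ becomes $2k+1\lesssim(2k+1)^{1/p}$, which is false for large $k$.

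\emph{Case 3: $q<p$, $\lambda<n$, and $\alpha\ge\alpha_*$.} Take $N_j=2^{\lceil\mu(j)\rceil}$, where $\mu(t)=\min\{t,\lambda t/n+\sqrt t\}$. The function $\mu$ is concave and $0\le\mu(t)\le t$, so $\mu(j+1)\le\mu(j)+1$ and the sequence is admissible. We have $N_j\approx2^{\sqrt j}r_j^{-\lambda}$. As $\lambda\ge n-1$, the right hand side of \eqref{minkowski} is at most a constant times $j2^{\sqrt j}r_j^{n-\lambda}$. Thus $\dimM(\partial G)\le\lambda$. But
\[
V_J^{1/q-1/p}\approx2^{\sqrt J(1/q-1/p)}r_J^{\alpha_*},
\]
which contradicts \eqref{single}.

\emph{Case 4: $q<p$, $\lambda=n$, and $\alpha\ge0$.} Take $N_j=2^{j-k_j}$, where $k_j=\lfloor\log_2\log_2(j+1)\rfloor$. Then $V_j\approx1/\log(j+1)$. Inequality \eqref{block} with $I=1$ gives $JV_J^{1/q}\lesssim J^{1/p}$, which is false for large $J$ because $p>1$.
\end{proof}

Case 2 also shows that Proposition \ref{weighted} fails for $q=p>1$ and $a=b=0$, and that the logarithm in \eqref{Phiineq} cannot be omitted.

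Finally, we show that \eqref{dini} is the exact condition in tree domains, including the logarithmic case $\alpha=0$. The restriction on $\alpha$ below loses nothing. Condition \eqref{dini} is automatic for $\alpha<0$, and it never holds for $\alpha\kappa\ge1$, since $1/d$ is not integrable over any bounded domain.

\begin{prop}\label{integral}
Let $1\le q<p$ and $0\le\alpha\kappa<1$. A tree domain supports \eqref{P} if and only if it satisfies \eqref{dini}.
\end{prop}

\begin{proof}
Sufficiency is Proposition \ref{subcritical}. Conversely, assume \eqref{P}. Write $\Phi_j=\Phi(r_j)$ and
\[
X_J=\sum_{i\ge1}m_i\Phi_{\min\{i,J\}}^\kappa<\infty .
\]
For $j\le J$ let $c_j=\Phi_j^{\kappa/q}$ if $\alpha>0$, and $c_j=\Phi_j^{\kappa/q}/j$ if $\alpha=0$. Let $c_j=0$ for $j>J$. Recall that $\Phi_j=r_j^{-\alpha}$ in the first case and $\Phi_j\approx j^{1/p'}$ in the second, and note that $p\kappa/q=\kappa+p$. In both cases, for $i\le J$,
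\[
\Big(\sum_{j=1}^ic_j\Big)^q\approx\Phi_i^\kappa\approx\sum_{j=1}^ir_j^{\alpha p}c_j^p .
\]
Since $V_j=\sum_{i\ge j}m_i$, inequality \eqref{hardyineq} becomes $X_J^{1/q}\lesssim X_J^{1/p}$. As $q<p$, the numbers $X_J$ are bounded. Hence $X:=\sum_im_i\Phi_i^\kappa<\infty$.

The function $\Phi$ is decreasing, $\Phi(tt')\le\Phi(t)\Phi(t')$, and $\int_0^1\Phi^\kappa<\infty$. If all sides of a piece $U$ have length at least $t$, then $|\{x\in U:d(x)<\varepsilon t\}|\le2n\varepsilon|U|$ for $\varepsilon>0$. It follows that $\int_U\Phi(d)^\kappa\lesssim|U|\,\Phi(t)^\kappa$. So the rooms contribute at most a constant times $X$ to the integral in \eqref{dini}.

The passages of generation $i$ have total measure at most a constant times $V_ir_i^{(s-1)(n-1)}$, and their sides have length at least $w_i=r_i\,r_i^{s-1}$. Since $V_i\Phi_i^\kappa\le X$, the passages contribute at most a constant times
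\[
X\sum_{i\ge1}r_i^{(s-1)(n-1)}\Phi(r_i^{s-1})^\kappa .
\]
This series converges because $\alpha\kappa<1\le n-1$.
\end{proof}

\end{document}
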